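\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{exm}[thr]{Example}
\newtheorem{condition}[thr]{Condition}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\sw}{sw}
\def\la{\lambda}
\def\ms{\setminus}

\begin{document}
\title[Doubly jeu de taquin posets]
{On Proctor's conjecture about doubly jeu de taquin posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite poset is doubly jeu de taquin if rectification of standard
tableaux is well defined both in the poset and in its dual. Proctor
conjectured that the connected posets with this property are the minuscule
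ones. We show that the answer depends on the length $t$ of the chain with
which the poset begins. The conjecture is true for $t\le2$. It is false for
every $t\ge3$, and it fails even for planar distributive lattices. For
arbitrary $t$ we prove that it holds whenever the elementary dual
equivalences are transpositions of consecutive entries.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to decide to what extent jeu de taquin
characterizes the minuscule posets. Sch\"utzenberger's slides make sense in
any finite poset, and the poset is called jdt if the rectification of a
standard tableau does not depend on the order of the slides (see Section
\ref{sec:slides}). Young diagrams \cite{Sch} and shifted diagrams
\cite{Sag,Wor} have this property, and Proctor \cite{Pr2} proved it for all
$d$-complete posets. He calls a poset doubly jdt if both it and its dual are
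jdt.

The connected minuscule posets \cite{Pr1} are the rectangles, the shifted
staircases, the double-tailed diamonds, and two exceptional posets with $16$
and $27$ elements. They are $d$-complete and self-dual, hence doubly jdt, and
their jeu de taquin computes products of Schubert classes \cite{TY1}. Proctor
\cite[Conjecture 5.3]{Pr2} conjectured that there are no other connected
doubly jdt posets. The difficulty is that the jdt property is not local: as he
points out, any poset becomes jdt when a long chain is attached at one end.
The closest earlier result that we know is his partial converse
\cite[Theorem 5.2]{Pr2}. It deduces $d$-completeness from a stronger property,
called simultaneous, together with one of the three axioms of
$d$-completeness.

A connected doubly jdt poset that is not a chain begins and ends with chains
of the same length $t$, which we call its tail length. We determine the values
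of $t$ for which the conjecture holds. For $t=1$ the poset is a rectangle and
for $t=2$ it is a shifted staircase (Corollary \ref{crl:short}). No grading and
no local condition is assumed. For every $t\ge3$ the conjecture is false, and
the number of counterexamples grows faster than any power of $t$ (Corollary
\ref{crl:false}). There are also infinitely many counterexamples among the
planar distributive lattices.

The two smallest counterexamples have nine elements. This is within reach of
computer enumerations such as \cite{GP}. We could not check whether they are
recorded there or in the later amendments to \cite{Pr2}, and we claim no
priority for them.

The positive result is obtained by following two tableaux with $t+2$ entries
as they slide through the poset. They are the elementary dual equivalences of
Haiman \cite{Hai}, which Thomas and Yong \cite{TY2} extended to the
cominuscule posets. We use them in the opposite direction, to recover the
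poset. If the two tableaux always differ by a transposition of consecutive
entries (Condition \ref{cond:simple}), then the poset is minuscule, whatever
the value of $t$ (Theorem \ref{thr:main}). The two exceptional posets come out
of the proof, and no classification of $d$-complete posets is used. The
condition is automatic for $t\le2$, because a violation of it needs five
entries. We do not classify the doubly jdt posets with $t\ge3$ that violate
it.

Section \ref{sec:slides} collects the basic facts about slides. In Section
\ref{sec:couples} we introduce the pairs of tableaux just mentioned and verify
the condition for $t\le 2$. In Section \ref{sec:diamonds} we derive the local
structure of the poset, and in Section \ref{sec:class} we identify the poset.
Section \ref{sec:counter} contains the counterexamples. In Section
\ref{sec:conj} we propose a corrected conjecture.

\section{Tableaux and slides}\label{sec:slides}
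All posets are finite, and their elements are also called cells. We write
$x\lessdot y$ if $y$ covers $x$. An ideal is a down-closed subset and a filter
is an up-closed subset. A subset is convex if it contains every element lying
between two of its elements.

\begin{dfn}
A tableau of size $n$ in a poset $P$ is a sequence $T=(x_1,\dots,x_n)$ of
distinct cells such that the shape $\sh T=\{x_1,\dots,x_n\}$ is convex and
$x_i<x_j$ implies $i<j$. We say that the entry $i$ occupies the cell $x_i$.
The tableau is straight if its shape is an ideal, and antistraight if its
shape is a filter.
\end{dfn}

Suppose that $(T,z)$ is a tableau. The upward slide of $T$ into $z$ is defined
as follows. Put a hole at $z$ and scan the entries $n,n-1,\dots,1$. If the
scanned entry lies below the hole, it changes places with the hole. By
convexity, it then moves along a covering relation. The final position $e$ of
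the hole is called the exit.

Let $\tau_i$ be the involution on tableaux that interchanges the terms in
positions $i$ and $i+1$ if they are incomparable, and does nothing otherwise.
Applying $\tau_n,\dots,\tau_1$ to $(T,z)$, in this order, gives
$(e,\widetilde T)$, where $\widetilde T$ is the result of the slide. In
particular, $\widetilde T$ is a tableau. Downward slides are defined dually,
by scanning the entries in increasing order. The downward slide of
$\widetilde T$ into $e$ gives back $T$, with exit $z$. Two tableaux are
equivalent if they are connected by slides.

Let $(S,M)$ be a tableau, written as a concatenation. Slide $S$ upward into
the cells of $M$, from the first to the last. Let $\widetilde S$ be the result
and let $N$ be the sequence of exits. Then $(N,\widetilde S)$ is a tableau of
the same shape as $(S,M)$, and we denote it by $\sw(S,M)$. The next lemma is
the well-known symmetry of tableau switching \cite{Hai,BSS}.

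\begin{lmm}\label{lmm:switch}
If $\sw(S,M)=(N,\widetilde S)$, then $N$ is obtained by sliding $M$ downward
into the cells of $S$, from the last to the first. Moreover,
$\sw(N,\widetilde S)=(S,M)$.
\end{lmm}
\begin{proof}
Let $S$ and $M$ have sizes $n$ and $m$. Consider the array of involutions
$\tau_{n-i+j}$, where $0\le i<n$ and $0\le j<m$. The upward slides apply it one
value of $j$ at a time, and the downward slides apply it one value of $i$ at a
time. The two products agree, since $\tau_k$ and $\tau_l$ commute for
$|k-l|\ge2$. By this description, $\sw(N,\widetilde S)$ is computed by sliding
$\widetilde S$ downward into the cells of $N$, which undoes the upward slides.
\end{proof}

\begin{dfn}[\cite{Pr2}]
The poset $P$ is jdt if, for any ideal $\la$ and any tableau $T$ of shape
$P\ms\la$, the result of sliding $T$ downward into the cells of a linear
extension of $\la$, from the last to the first, is independent of the linear
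extension. It is doubly jdt if $P$ and its dual are jdt.
\end{dfn}

Proctor draws his posets the other way up, which makes no difference for the
doubly jdt property.

\begin{lmm}\label{lmm:rect}
In a jdt poset, every tableau $T$ is equivalent to exactly one straight
tableau, denoted by $\rect T$.
\end{lmm}
\begin{proof}
Write $\sh T=\nu\ms\la$ with ideals $\la\subset\nu$, and slide $T$ downward
through a linear extension of $\la$. Larger entries do not influence smaller
ones in a downward slide. Appending to $T$ a linear extension of $P\ms\nu$, we
see that the result is independent of the linear extension of $\la$. It is
also independent of $\la$, because the cells of $\la$ that are not below any
cell of $T$ can be used first, and they move nothing. Any downward slide of
$T$ is the first step of such a process. So the result is constant on
equivalence classes, and it equals $T$ if $T$ is straight.
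\end{proof}

Until the end of Section \ref{sec:class}, $P$ is a connected doubly jdt poset
that is not a chain. Every equivalence class contains exactly one straight and
exactly one antistraight tableau. All tableaux of size one are equivalent, so
$P$ has a least and a greatest element.

\begin{dfn}
The tail length of $P$ is the largest $t$ such that there is exactly one
equivalence class of tableaux of size $t$.
\end{dfn}

Thus $P$ has a lower tail $p_1<\dots<p_t$, lying below all other elements, and
an upper tail $q_1>\dots>q_t$, lying above all other elements. The element
$p_t$ has at least two upper covers.

\section{Couples of tableaux}\label{sec:couples}
We fix two upper covers $a\ne b$ of $p_t$ and put
$$B=(p_1,\dots,p_t,a,b),\qquad B'=(p_1,\dots,p_t,b,a).$$
For a minuscule poset these are the two tableaux of the basic shape of
\cite{TY2}. If $(B,M)$ is a straight tableau, then Lemmas \ref{lmm:switch} and
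\ref{lmm:rect} give
$$\sw(B,M)=(N,S),\qquad\sw(B',M)=(N,S'),\qquad N=\rect M.$$

\begin{dfn}
A pair $(S,S')$ obtained in this way is called a couple.
\end{dfn}

The tableaux of a couple have the same shape. They are distinct, as
$\rect S=B$ and $\rect S'=B'$.

\begin{lmm}\label{lmm:closed}
If both tableaux of a couple are slid into the same cell, upward or downward,
then the exits coincide and the result is a couple.
\end{lmm}
\begin{proof}
Let the couple $(S,S')$ come from $M$, and let $\nu=\sh(B,M)$. Then $\sh S$ is
a filter of $\nu$. Consider an upward slide into $z$. We may assume that $z$
is above some cell of $S$, since otherwise nothing moves. Then $z\notin\nu$.
Append to $M$ the elements $u\le z$ that are not in $\nu$, in the order of a
linear extension. By the convexity of $\sh S\cup\{z\}$, none of them except
$z$ is above a cell of $S$. So the couple given by the longer tableau is the
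result of the slide into $z$, and the exits coincide.

Now consider a downward slide into $z$. Choose $N$ ending with $z$ such that
$(N,S)$ is a straight tableau. Then $\sw(N,S)=(B,M')$ for some $M'$, and $M'$
gives a couple $(S,S'')$ whose last exit is $z$. Sliding $(S,S'')$ downward
into $z$ undoes the last step of its construction. It therefore suffices to
show that $S''=S'$.

Slide $S,S',S''$ upward through a linear extension of $P\ms\sh(N,S)$. By the
first part, the three sequences of exits coincide. The tableaux obtained from
$S'$ and $S''$ are antistraight and equivalent to $B'$, so they are equal.
Undoing the slides, we get $S'=S''$.
\end{proof}

\begin{rmr}\label{rmr:dual}
There is exactly one antistraight couple. In both of its tableaux the entries
$3,\dots,t+2$ fill the upper tail. Hence the tableaux differ by exchanging $1$
and $2$, which occupy two lower covers $a^*,b^*$ of $q_t$. By Lemma
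\ref{lmm:closed}, the couples are the pairs that can be reached from this one
by slides. So the set of couples has the same description in the dual poset,
and every statement below has a dual.
\end{rmr}

\begin{dfn}
A couple is simple, of index $k$, if its tableaux differ by exchanging the
entries $k$ and $k+1$. The two cells of these entries are incomparable. We
call them the support of the couple.
\end{dfn}

Consider an upward slide of a simple couple with index $k$ and support
$\{x,y\}$. When the entries larger than $k+1$ have been scanned, the hole is in
the same cell $h$ for both tableaux. We call the slide a collision if $h$ is
above both $x$ and $y$. Collisions and their repair are also the basis of
Eriksson's proof of the jdt property, as generalized in \cite{Pr2}.

\begin{lmm}\label{lmm:collision}
In this situation the following statements hold.
\begin{enumerate}
\item If the slide is not a collision, then the new couple is simple of index
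$k$. Its support is obtained by replacing the cell below $h$, if there is one,
by~$h$.
\item After a collision, $k$ is the largest entry whose cell differs in the two
tableaux.
\item If the couple after a collision is simple, then it has index $k-1$ and
support $\{x,y\}$. Before the slide, the entry $k-1$ occupied a common lower
cover of $x$ and $y$.
\end{enumerate}
\end{lmm}
\begin{proof}
If $h$ is above neither cell, then the entries $k,k+1$ and the hole stay where
they are. If $h$ is above $x$ only, then in both tableaux the entry in $x$
moves to $h$ and the hole moves to $x$. In either case the smaller entries
behave identically in the two tableaux. This proves (1).

In a collision, $k+1$ moves to $h$ in both tableaux. The entry $k$ stays, at
$x$ in one tableau and at $y$ in the other. This proves (2). If the new couple
is simple, then $k-1$ has moved from one and the same cell to $y$ in the first
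tableau and to $x$ in the second. This proves (3).
\end{proof}

\begin{condition}\label{cond:simple}
Every couple is simple.
\end{condition}

\begin{prp}\label{prp:short}
Condition \ref{cond:simple} is satisfied if $t\le2$.
\end{prp}
\begin{proof}
For a couple, let $l$ and $r$ be the smallest and the largest entry whose cell
differs in the two tableaux. Then $r\ge l+1$, with equality exactly for simple
couples. In a downward slide the entries smaller than $l$ behave identically,
so $l$ does not decrease. Since slides are reversible, $l$ does not increase
in an upward slide.

Any couple occurs in a sequence of upward slides leading from $(B,B')$ to the
antistraight couple. Both ends of this sequence are simple. Suppose that it
contains a non-simple couple, and take a maximal run of consecutive non-simple
couples.

The first couple of the run comes from a simple couple of index at most $t+1$
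by a collision, so it has $r\le t+1$ by Lemma \ref{lmm:collision}. The last
one comes from a simple couple by a downward slide, so it has $l\ge2$ by the
dual lemma. By monotonicity, the first one also has $l\ge2$. For this couple
$t+1\ge r\ge l+2\ge4$, and so $t\ge3$.
\end{proof}

\section{Diamonds}\label{sec:diamonds}
In this section we assume Condition \ref{cond:simple}. By a pair we mean a set
of two incomparable elements. If $\{x,y\}$ and $\{x',y\}$ are pairs and
$x\lessdot x'$, we say that the second is obtained from the first by raising,
and the first from the second by lowering.

\begin{dfn}
A pair is leading if it is the support of a couple of index $t+1$. It is
trailing if it is the support of a couple of index $1$.
\end{dfn}

For a pair $\{x,y\}$, let $\nu(x,y)$ be the ideal of all $u$ with $u\not>x$ and
$u\not>y$. Take a couple with index $t+1$ and support $\{x,y\}$. Its shape is
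contained in $\nu(x,y)$. Slide it upward into those cells of $\nu(x,y)$ that
are outside the ideal generated by its shape, in the order of a linear
extension. The two largest entries do not move, and the shape becomes a filter
of $\nu(x,y)$. We call the result a prepared couple on $\{x,y\}$.

\begin{lmm}\label{lmm:repeat}
Let $\{x,y\}$ be a leading pair, and let $Z$ be a set of common upper bounds of
$x,y$ such that $\nu(x,y)\cup Z$ is an ideal. Slide a prepared couple on
$\{x,y\}$ upward through a linear extension of $Z$. Then every slide is a
collision, and the support remains $\{x,y\}$. In particular, $|Z|\le t$.
\end{lmm}
\begin{proof}
We claim that after $j$ slides the $j$ largest entries occupy the first $j$
cells of $Z$, the index is $t+1-j$, and the support is $\{x,y\}$. Assume this
for some $j<|Z|$. In the next slide the hole is still in $Z$ when the $j$
largest entries have been scanned. So the slide is a collision, and the next
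largest entry moves into $Z$. The claim for $j+1$ now follows from Lemma
\ref{lmm:collision}(3).
\end{proof}

\begin{lmm}\label{lmm:good}
A pair is leading if and only if it is trailing. The set of such pairs is
closed under raising and lowering. The only one of them that cannot be raised
is $\{a^*,b^*\}$.
\end{lmm}
\begin{proof}
Let $\{x,y\}$ be leading, and let $\{x',y\}$ be obtained from it by raising.
Then $\nu(x,y)\cup\{x'\}$ is an ideal. Sliding a prepared couple into $x'$
shows that $\{x',y\}$ is leading. Dually, the trailing pairs are closed under
lowering.

Suppose that a leading pair $\{x,y\}$ cannot be raised. Then every upper cover
of $x$ is above $y$, and conversely. So Lemma \ref{lmm:repeat} applies to
$Z=P\ms\nu(x,y)$. It produces an antistraight couple with support $\{x,y\}$,
whence $\{x,y\}=\{a^*,b^*\}$.

Thus every leading pair can be raised step by step to the trailing pair
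$\{a^*,b^*\}$. Reversing the steps shows that it is trailing. The converse is
dual.
\end{proof}

We call these pairs good. The pair $\{a,b\}$ is good.

\begin{prp}\label{prp:diamond}
Suppose that a good pair $\{x,y\}$ has a common upper cover or a common lower
cover. Then it has exactly one common upper cover $z$ and exactly one common
lower cover $w$. The only lower covers of $z$ and the only upper covers of $w$
are $x$ and $y$.
\end{prp}
\begin{proof}
Suppose that there is a common upper cover. By Lemma \ref{lmm:repeat}, sliding
a prepared couple into it is a collision. So the entry $t$ of the prepared
couple occupies a common lower cover $w$ of $x$ and $y$. Any upper cover of $w$
belongs to $\nu(x,y)$, and hence to the shape, which is a filter of
$\nu(x,y)$. It carries an entry larger than $t$, so it is $x$ or $y$.

Together with the dual argument, this shows that under either hypothesis there
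exist $w$ and $z$ as in the last sentence of the proposition. It remains to
prove uniqueness.

Let $z'\ne z$ be another common upper cover. Then $\{x,y\}\ne\{a^*,b^*\}$, so
the pair can be raised, say to $\{x',y\}$. The elements $x',z,z'$ are three
distinct upper covers of $x$. Raising once more gives the good pair
$\{x',z\}$, which has the common lower cover $x$. By the existence statement,
it has a common lower cover $w'$ with only two upper covers. As $w'\lessdot z$,
we have $w'\in\{x,y\}$. But $y$ is not below $x'$, and $x$ has three upper
covers. This is a contradiction. The uniqueness of $w$ is dual.
\end{proof}

\begin{prp}\label{prp:all}
Every pair is good.
\end{prp}
\begin{proof}
Call an element active if it belongs to a good pair. Let $w$ be active.

We first show that some good pair $\{w,u\}$ has a common upper cover $z$.
Consider all $u,z$ such that $\{w,u\}$ is good, $u\lessdot z$ and $w<z$. They
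exist: start with any good pair containing $w$ and raise its other element as
long as possible. Choose $u,z$ with $z$ minimal, and suppose that
$w<w'\lessdot z$ for some $w'$. All elements of the interval $[w,w']$ are
incomparable with $u$, so $\{w',u\}$ is good. By Proposition
\ref{prp:diamond}, it has a common lower cover $u'$. We have $u'\not\ge w$
because $u\not\ge w$, and $u'\not<w$ because $u'\lessdot w'$. So $\{w,u'\}$ is
obtained from $\{w,u\}$ by lowering. Now $u',w'$ contradict the minimality of
$z$. Hence $w\lessdot z$.

Next we show that $\{x,z\}$ is good for any other upper cover $x$ of $w$. If
$x\not>u$, then we raise $\{w,u\}$ to $\{x,u\}$ and then to $\{x,z\}$. If
$x>u$, choose $u'$ with $u\le u'\lessdot x$. All elements of $[u,u']$ are
incomparable with $w$, so $\{w,u'\}$ is good. The uniqueness in Proposition
\ref{prp:diamond} gives $u'\ne u$, and so $z\not>u'$. The first case now
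applies with $u',x,z$ in place of $u,z,x$. By Proposition \ref{prp:diamond}, we
conclude that an active element has at most two upper covers, and that two
such covers form a good pair.

We claim that every element $v$ outside the tails is active. By Proposition
\ref{prp:diamond}, the only upper covers of $p_t$ are $a$ and $b$, which are
active. So by induction we may assume that $v$ covers an active element $w$.
If $w$ has two upper covers, then $v$ is active. Otherwise $v$ is the common
upper cover of a good pair $\{w,u\}$. Since $v\ne q_t$, this pair can be
raised. So the active element $u$ has two upper covers, and again $v$ is
active.

Finally, lower an arbitrary pair as long as possible. The two elements of the
resulting pair have the same elements below them, and hence have a common
lower cover. This cover is $p_t$ or lies outside the tails. In both cases the
resulting pair is good, and so is the original one.
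\end{proof}

Proposition \ref{prp:diamond} therefore applies to all pairs. In particular,
every element has at most two upper and at most two lower covers.

\begin{dfn}
A set $\{w,x,y,z\}$ as in Proposition \ref{prp:diamond} is a diamond with
bottom $w$ and top $z$. Its neck is the largest $j$ for which there is a chain
$z=z_1\lessdot\dots\lessdot z_j$ such that each of $z_2,\dots,z_j$ has only one
lower cover. Its stem is defined dually, starting from $w$.
\end{dfn}

The next statement is a form of the main axiom of $d$-complete posets
\cite{Pr2}, for $P$ and its dual at once.

\begin{prp}\label{prp:neck}
The neck and the stem of any diamond are equal.
\end{prp}
\begin{proof}
By duality it suffices to show that the stem is at least the neck $j$. Apply
Lemma \ref{lmm:repeat} to $Z=\{z_1,\dots,z_j\}$. For $1\le i\le j$, let $w_i$
be the cell of the entry $t+1-i$ in the prepared couple. By Lemma
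\ref{lmm:collision}(3), this entry occupies $w$ just before the $i$-th
collision. Entries only move upward, so $w_1=w$ and $w_i<w$ for $i\ge2$.

We show by induction on $i\ge2$ that $w_{i-1}$ is the only upper cover of
$w_i$. Any upper cover of $w_i$ lies in $\nu(x,y)\ms\{x,y\}$. So it belongs to
the shape, and it is one of $w_1,\dots,w_{i-1}$. These form a chain, and
therefore $w_i$ has a single upper cover $w_s$. If $s<i-1$, then the pair
$\{w_i,w_{s+1}\}$ cannot be raised. This forces $w_s=q_t$, which is impossible
because $w_s$ is below the incomparable elements $x,y$. Hence $s=i-1$.
\end{proof}

\section{Classification}\label{sec:class}

\begin{thr}\label{thr:main}
Let $P$ be a connected doubly jdt poset that is not a chain. If Condition
\ref{cond:simple} is satisfied, then $P$ is minuscule. It is a rectangle if
$t=1$ and a shifted staircase if $t=2$.
\end{thr}
\begin{proof}
Two lower covers of an element always have a common lower cover. By induction,
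all saturated chains from $p_1$ to a given element have the same length. So
$P$ is graded.

Let us draw the interval $[p_t,q_t]$ in the plane, rank by rank. Put $p_t$ at
$(0,0)$ and $a,b$ at $(\pm1,1)$. Suppose that some rank consists of
$u_1,\dots,u_r$, where $r\ge2$, placed in a horizontal row with spacing $2$.
Suppose also that the pairs in this rank with a common lower cover are exactly
the consecutive ones. By Proposition \ref{prp:diamond}, the next rank consists
of one common upper cover for each consecutive pair, at most one element
covering only $u_1$, and at most one element covering only $u_r$. We place them
in the next row, each at horizontal distance $1$ from its lower covers. Again
the pairs with a common lower cover are the consecutive ones. If the new rank
has one element, then $r=2$ and $\{u_1,u_2\}$ cannot be raised, so this element
is $q_t$.

Thus $[p_t,q_t]$ is the part of a diagonal square grid enclosed by a left and
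a right boundary path, which meet only at their ends. Going up, each step of a
boundary is directed outward or inward. The elements of $(p_t,q_t]$ with one
lower cover are the ends of the outward steps. The elements of $[p_t,q_t)$ with
one upper cover are the starts of the inward steps.

Call a boundary point a notch if an inward step is followed there by an
outward step. Every notch is the top of one diamond and the bottom of another.
A diamond has neck at least $2$ if and only if its top is a notch, or its top
is $q_t$ and $t\ge2$. Dually, it has stem at least $2$ if and only if its
bottom is a notch, or its bottom is $p_t$ and $t\ge2$. By Proposition
\ref{prp:neck}, we can descend from any notch through a vertical column of
diamonds and notches until we reach $p_t$, and then $t\ge2$.

If $t=1$, there are no notches. Each boundary goes first outward and then
inward, so $P$ is a rectangle.

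Let $t\ge2$. Ascending from $p_t$ in the same way, we obtain points
$v_i=(0,2i)$, $0\le i\le m$, such that $v_0=p_t$, $v_m=q_t$, and
$v_1,\dots,v_{m-1}$ are all the notches. Let $L$ and $R$ be the sets of
indices $i$ for which $v_i$ lies on the left and on the right boundary
respectively. Then
$$L\cup R=\{0,\dots,m\},\qquad L\cap R=\{0,m\}.$$
Between consecutive indices $i<j$ on one side, the boundary makes $j-i$
outward steps and then $j-i$ inward steps. So $L$, $R$ and $t$ determine $P$.
If $m=1$, then $P$ is a double-tailed diamond, which for $t=2$ is the shifted
staircase with three rows.

Let $m\ge2$. We may assume that $1\in L$. For $0<i<m$, let $f(i)$ and $g(i)$ be
the distances from $i$ to the next and to the previous index on the same side.
In particular, $g(1)=1$. The diamond with top $v_i$ has neck $1+f(i)$, and the
diamond with bottom $v_i$ has stem $1+g(i)$. The lowest diamond has stem $t$.
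Proposition \ref{prp:neck} gives
$$f(1)=t-1,\qquad f(i+1)=g(i)\quad\text{for }1\le i\le m-2.$$

If $t=2$, these equations imply by induction that $L=\{0,\dots,m\}$. Then $P$
is the shifted staircase with $m+2$ rows.

If $t\ge3$, then $f(1)\ge2$. So $m\ge3$, $2\in R\ms L$ and $g(2)=2$. From
$f(2)=g(1)=1$ we get $3\in R$. If $m=3$, then
$$t=3,\qquad L=\{0,1,3\},\qquad R=\{0,2,3\},$$
which is the minuscule poset of type $E_6$, with $16$ elements. If $m>3$, then
$3\notin L$, $g(3)=1$ and $f(3)=g(2)=2$. So $4\in L\ms R$ and $5\in R$. From
$f(4)=g(3)=1$ we get $5\in L$, and therefore $m=5$. Then
$$t=4,\qquad L=\{0,1,4,5\},\qquad R=\{0,2,3,5\},$$
which is the minuscule poset of type $E_7$, with $27$ elements.
\end{proof}

Combining the theorem with Proposition \ref{prp:short}, we obtain

\begin{crl}\label{crl:short}
Proctor's conjecture holds for tail lengths $1$ and $2$. A connected doubly
jdt poset of tail length $1$ is a rectangle, and one of tail length $2$ is a
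shifted staircase.
\end{crl}

\section{Counterexamples}\label{sec:counter}
Let $Q$ be a poset with $m$ elements, not necessarily connected. Recall that
promotion $\partial$ acts on the linear extensions of $Q$ by deleting the
smallest entry, sliding the others downward into its cell, and putting a new
largest entry at the exit (see \cite{St}). Equivalently, it applies
$\tau_1,\dots,\tau_{m-1}$ in this order. Promotion for the dual poset is
$\partial^{-1}$.

Let $Q[s]$ be the poset obtained by placing one chain of $s$ elements below
$Q$ and another one above $Q$.

\begin{thr}\label{thr:pad}
If $Q$ is doubly jdt and $\partial^s$ is the identity, where $s\ge1$, then
$Q[s]$ is a connected doubly jdt poset.
\end{thr}
\begin{proof}
The hypotheses are self-dual, so it suffices to show that $Q[s]$ is jdt. Let
$\la$ be an ideal and let $T$ be a tableau on its complement. If $\la$ is
contained in the lower chain, then it has only one linear extension. If $\la$
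contains $Q$, then $T$ has at most $s$ entries, and there is only one straight
tableau of that size.

Otherwise $\la$ consists of the lower chain and a proper ideal $\la_0$ of $Q$.
The tableau $T$ consists of a tableau $T_0$ of shape $Q\ms\la_0$, say of size
$n$, followed by the upper chain. Prolong the upper chain by $m$ cells and fill
them with larger entries. This does not affect the motion of the original
$n+s$ entries, and it ensures that the upper chain never runs out.

First slide into the cells of $\la_0$, in the order prescribed by some linear
extension. Afterwards $Q$ carries a linear extension $E$ whose first $n$ terms
form $\rect T_0$, the rectification in $Q$. Each of the remaining $s$ slides
moves the smallest entry of $Q$ into the lower chain, slides the others down,
and fills the exit from the upper chain. So it acts on the linear extension of
$Q$ as $\partial$.

At the end, the entries $1,\dots,s$ fill the lower chain and $Q$ carries
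$\partial^sE=E$. Hence the entries $s+1,\dots,s+n$ form $\rect T_0$. This does
not depend on the linear extension of $\la_0$.
\end{proof}

The minuscule posets with tail length $t\ge3$ are the double-tailed diamond
with $2t+2$ elements, the poset with $16$ elements for $t=3$, and the poset with
$27$ elements for $t=4$. So it is easy to see when $Q[s]$ is not minuscule.

\begin{crl}\label{crl:false}
Proctor's conjecture fails for every tail length $t\ge3$. There are at least
$p(t)-1$ non-isomorphic counterexamples with tail length $t$ and $3t$ elements,
where $p(t)$ is the number of partitions of $t$.
\end{crl}
\begin{proof}
Let $Q$ be a disjoint union of at least two chains, with $t$ elements in total.
Entries never leave their chains, so $Q$ is doubly jdt. A linear extension is
determined by the word that records the chain of each entry. Promotion rotates
this word, so $\partial^t$ is the identity. The poset $Q[t]$ is then doubly
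jdt. It has tail length $t$ and $3t$ elements, and so it is not minuscule.
\end{proof}

\begin{crl}
Infinitely many planar distributive lattices are doubly jdt but not minuscule.
\end{crl}
\begin{proof}
Let $Q$ be a $c\times d$ rectangle with $c\ge2$ and $d\ge3$. It is doubly jdt
\cite{Sch}, and $\partial^{cd}$ is the identity on its linear extensions
(see \cite{Hai} or \cite[Theorem 4.1]{St}). The planar distributive lattice
$Q[cd]$ has tail length $t=cd+1\ge7$ and $3cd>2t+2$ elements.
\end{proof}

\begin{exm}
Let $Q$ consist of a chain $a<a'$ and an isolated element $b$, and let
$P=Q[3]$. The only ideal that has two linear extensions and leaves more than
three entries is $\{p_1,p_2,p_3,a,b\}$. The tableau on its complement is
$(a',q_3,q_2,q_1)$. Sliding first into $a$ and then into $b$ gives
$(a,a',b,q_3)$, while the opposite order gives $(a,b,a',q_3)$. Both rectify to
$(p_1,p_2,p_3,a)$. Since $P$ is self-dual, it is doubly jdt.

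Condition \ref{cond:simple} fails here in the smallest way allowed by the proof
of Proposition \ref{prp:short}. Sliding $(B,B')$ upward into $a'$ and $q_3$
gives the tableaux $(p_3,b,a,a',q_3)$ and $(p_3,a,a',b,q_3)$, which differ in
the entries $2,3,4$.
\end{exm}

\section{Finiteness conjecture}\label{sec:conj}
In the counterexamples above, the tails are about as long as the part of the
poset between them. This suggests the following corrected form of Proctor's
conjecture.

\begin{conj}
For every $t$, all but finitely many connected doubly jdt posets of tail length
$t$ are minuscule.
\end{conj}

Corollary \ref{crl:short} proves this for $t\le2$, with no exceptions. For
$t\ge3$ it would suffice, by Theorem \ref{thr:main}, to bound in terms of $t$
the size of a doubly jdt poset that has a non-simple couple. We do not know how
to do this.

\begin{thebibliography}{99}
\bibitem{BSS} G.~Benkart, F.~Sottile, and J.~Stroomer,
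\emph{Tableau switching: algorithms and applications},
J. Combin. Theory Ser. A \textbf{76} (1996), 11--43.

\bibitem{GP} C.~A. Gann and R.~A. Proctor,
\emph{Chapel Hill Poset Atlas}, online tables.

\bibitem{Hai} M.~D. Haiman,
\emph{Dual equivalence with applications, including a conjecture of Proctor},
Discrete Math. \textbf{99} (1992), 79--113.

\bibitem{Pr1} R.~A. Proctor,
\emph{Bruhat lattices, plane partition generating functions, and minuscule
representations}, European J. Combin. \textbf{5} (1984), 331--350.

\bibitem{Pr2} R.~A. Proctor,
\emph{$d$-Complete posets generalize Young diagrams for the jeu de taquin
property}, arXiv:0905.3716.

\bibitem{Sag} B.~E. Sagan,
\emph{Shifted tableaux, Schur $Q$-functions, and a conjecture of R.~Stanley},
J. Combin. Theory Ser. A \textbf{45} (1987), 62--103.

\bibitem{Sch} M.-P. Sch\"utzenberger,
\emph{La correspondance de Robinson}, Combinatoire et repr\'esentation du
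groupe sym\'etrique, Lecture Notes in Math., vol.~579, Springer, 1977,
pp.~59--113.

\bibitem{St} R.~P. Stanley,
\emph{Promotion and evacuation},
Electron. J. Combin. \textbf{16} (2009), no.~2, R9.

\bibitem{TY1} H.~Thomas and A.~Yong,
\emph{A combinatorial rule for (co)minuscule Schubert calculus},
Adv. Math. \textbf{222} (2009), 596--620.

\bibitem{TY2} H.~Thomas and A.~Yong,
\emph{Cominuscule tableau combinatorics}, arXiv:math/0701215.

\bibitem{Wor} D.~R. Worley,
\emph{A theory of shifted Young tableaux}, Ph.D. thesis, MIT, 1984.
\end{thebibliography}
\end{document}
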